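\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\err}{\mathrm{err}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}
\title{Secret Keys and Private Keys from Interval Partitions of Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For four binary source models, Ye and Narayan showed that Wyner's syndrome scheme yields secret and private keys that are exactly uniform, are exactly independent of the public communication, and approach capacity with exponentially small probability of disagreement. We give a short proof. The members of the announced coset are laid along an interval, with lengths proportional to their probabilities, and a random point of the observed member is rounded up to an integer. Secrecy and uniformity hold by construction, and agreement follows by counting integers. Neither types nor hashing of the common randomness is needed. The original keys are special cases of this rule, so the original theorems follow as stated.
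\end{abstract}

\section{Introduction}

Terminals holding correlated observations can use public discussion to agree on a key that the discussion does not betray. The best key rates were found for two terminals by Maurer \cite{Mau93} and by Ahlswede and Csisz\'ar \cite{AhlCsi93}, and for any number of terminals by Csisz\'ar and Narayan \cite{CsiNar04}. Two kinds of key appear below.

\noindent (i) A {\em secret key} (SK) is shared by all the terminals and hidden from anyone who hears the discussion.

\noindent (ii) A {\em private key} (PK) is shared by some of the terminals and must also be hidden from the others, who assist in producing it.

The usual scheme has two steps. Slepian-Wolf (SW) data compression gives the terminals a common sequence, and a key is then extracted from it. Ye and Narayan \cite{YeNar10} carried out both steps for four binary models, using for the first step the syndromes of any good linear code, as proposed by Wyner \cite{Wyn74}. Their Theorems 1--4 give exact secrecy, exact uniformity, exponentially small error, and rates arbitrarily close to capacity.

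If the common sequence is uniformly distributed, its position in its coset serves as the key. The difficulty lies in the two models where it is biased. For these, \cite{YeNar10} restricts each coset to typical sequences, sorts them by type, forms ``regular subsets'' of equal size, estimates the remainder, and checks independence case by case.

We replace this by one observation. To obtain a key with $M$ values, divide $(0,M]$ among the members of the announced coset in proportion to their probabilities. A random point in the share of the observed sequence is uniform on $(0,M]$, whichever coset was announced, so its ceiling is a perfect key. A terminal that knows the sequence also knows the ceiling, unless the share straddles an integer. This happens for fewer than $M$ sequences per coset, which is too few to carry appreciable probability.

The ingredients are known. The uniformity of the random point is the randomized probability integral transform (cf. \cite{Rus09}). Comparing two partitions of an interval is the idea of the interval algorithm of Han and Hoshi \cite{HanHos97}, and Watanabe and Han \cite{WatHan19} analyze that algorithm by counting straddling intervals, as we do. Our contribution is to apply these devices within each coset, and to show that this accounts for all four constructions of \cite{YeNar10}.

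In related work, keys have been built from sparse matrices \cite{MurMiy09} and from polar codes \cite{ChoBlo13}. The closest alternative route to exact secrecy known to us is that of Hayashi, Tyagi and Watanabe \cite[Proposition 1 and the discussion following Remark 2]{HayTya14}. They show that a maximal coupling, simulated locally, turns a nearly secret key into a perfectly secret one. To use it here, one must first produce the nearly secret key, say by bounding a smoothed min-entropy and applying the leftover hash lemma. The rule above is exact from the start and needs none of these steps.

Section II fixes notation and two standard facts. Section III gives the constructions and theorems, numbered as in \cite{YeNar10}, and Section IV proves them. Section V discusses scope and limitations. The only outside result used in the proofs is Hoeffding's inequality.

\section{Preliminaries}

\subsection{Secret Keys and Private Keys}

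Terminal $i$, $1\le i\le d$, observes ${\bf X}_i$, where $({\bf X}_1,\ldots,{\bf X}_d)$ consists of $n$ independent and identically distributed (i.i.d.) copies of the random variables (rvs) $(X_1,\ldots,X_d)$. After public communication ${\bf F}$, it computes a key $K_i\in\{1,\ldots,M\}$. As in \cite{YeNar10}, it may use private randomness in doing so.

We require that the keys agree except with probability exponentially small in $n$, and that a designated one be uniform and independent of ${\bf F}$. For a PK, agreement is required only of the terminals sharing the key, and independence must hold jointly with the helpers' observations. The rate is $\frac1n\log M$. The SK and PK capacities $C_S$ and $C_P$ quoted below come from \cite{Mau93}, \cite{AhlCsi93}, \cite{CsiNar04}; their optimality plays no role in the proofs.

Logarithms are to base 2, $h$ is the binary entropy function, $\oplus$ is addition modulo 2, and $B(p)$ is the law of a bit that equals 1 with probability $p$.

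\subsection{Linear Codes for the Binary Symmetric Channel}

Let ${\cal C}$ be a binary linear $(n,n-m)$ code, and let $s({\bf x})\in\{0,1\}^m$ denote the syndrome of ${\bf x}$. A {\em standard array} lists the $2^m$ cosets of ${\cal C}$ as rows of length $2^{n-m}$. Let $f(\sigma)$ be the leader of the coset with syndrome $\sigma$, a member of least weight. If ${\bf V}$ is i.i.d. $B(p)$, $0<p<\frac12$, then $f(s({\bf V}))$ is a most probable value of ${\bf V}$ given its syndrome, and
\[
\err(p)=\Pr\{f(s({\bf V}))\neq{\bf V}\}
\]
is the error probability of maximum likelihood decoding on the binary symmetric channel with crossover probability $p$.

{\bf Lemma 1}: Let $0<p<\frac12$.

(a) \cite{Eli55} For each $\varepsilon>0$ there is an $\eta>0$ such that, for all large $n$, some linear code has
\begin{equation}
m<n[h(p)+\varepsilon],\qquad \err(p)<2^{-n\eta}. \label{good}
\end{equation}

(b) Every linear code has $\err(p')\le\err(p)$ for $0<p'\le p$.

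\noindent{\bf Proof}: See the Appendix. \eop

Codes satisfying (\ref{good}) will be called {\em $(p,\varepsilon)$-good}. The theorems hold for every choice of such codes.

\subsection{Small Sets of Sequences}

Hoeffding's inequality \cite{Hoe63} states that the average of $n$ i.i.d. rvs with values in an interval of length $b$ differs from its mean by more than $\delta$ with probability at most $2e^{-2n\delta^2/b^2}$. Let $({\bf X},{\bf Y})$ be $n$ i.i.d. copies of finite-valued rvs $(X,Y)$, where $Y$ may be constant. Applying the inequality to copies of $-\log P_{X|Y}(X|Y)$ gives, for each $\delta>0$, a constant $c>0$ such that for all $n$,
\begin{equation}
\Pr\Big\{\Big|\tfrac1n\log P^n_{X|Y}({\bf X}|{\bf Y})+H(X|Y)\Big|>\delta\Big\}\le 2^{1-nc}. \label{hoef}
\end{equation}

{\bf Proposition 1}: If the sets $D({\bf y})$ all have at most $2^{n[H(X|Y)-2\delta]}$ elements, then
\[
\Pr\{{\bf X}\in D({\bf Y})\}\le 2^{1-nc}+2^{-n\delta}.
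\]

\noindent{\bf Proof}: Given ${\bf y}$, the members of $D({\bf y})$ with conditional probability at most $2^{-n[H(X|Y)-\delta]}$ have total conditional probability at most $2^{-n\delta}$. The remaining members are covered by (\ref{hoef}). \eop

\section{Main Results}

All the keys come from the following rule.

\vspace{0.05in}
\noindent{\bf Interval rule}: Let $X$ and $Z$ be finite-valued rvs and $M$ a positive integer. For each possible $z$, list the $x$ with $P_{X|Z}(x|z)>0$ in a fixed order. Cut $(0,M]$ into consecutive intervals $J(x,z)$, open on the left and closed on the right, of lengths $M P_{X|Z}(x|z)$. On input $(x,z)$, draw $W$ uniformly from $J(x,z)$, using private randomness, and output $\lceil W\rceil$.
\vspace{0.05in}

Call $x$ {\em split given $z$} if $J(x,z)$ has an integer in its interior. If $x$ is not split, the output does not depend on the draw. Two special cases will be used.

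\noindent (U) If $X$ is uniform on $M$ values given $Z=z$, the intervals are $(k-1,k]$, and the output is the position of $x$ in the list.

\noindent (C) If $X$ is constant given $Z=z$, the only interval is $(0,M]$, and the output is a fresh uniform rv.

\vspace{0.1in}
\noindent{\it {\large Model 1}: Two terminals seek a SK. Here $X_1=X_2\oplus V$, where $X_2\sim B(\frac12)$ and $V\sim B(p)$ are independent and $0<p<\frac12$.}

The capacity is $C_S=1-h(p)$.

\noindent{\it (i) SW data compression} \cite{Wyn74}: Using a $(p,\varepsilon)$-good code, terminal 1 announces ${\bf F}=s({\bf X}_1)$. Terminal 2 forms
\[
\hat{\bf X}={\bf X}_2\oplus f\big(s({\bf X}_1)\oplus s({\bf X}_2)\big).
\]

\noindent{\it (ii) SK construction}: With $M=2^{n-m}$, the keys $K_1$ and $K_2$ are the column numbers of ${\bf X}_1$ and $\hat{\bf X}$ in a standard array. By (U), this is the interval rule for $X={\bf X}_1$, $Z={\bf F}$.

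{\bf Theorem 1}: For all large $n$,
\begin{gather*}
\Pr\{K_1\ne K_2\}=\err(p)<2^{-n\eta},\quad I(K_1\wedge{\bf F})=0,\\
H(K_1)=\log M>n[C_S-\varepsilon].
\end{gather*}

\vspace{0.05in}
\noindent{\it {\large Model 2}: As Model 1, but with $X_2\sim B(q)$, $0<q<1$.}

The capacity is $C_S=h(p+q-2pq)-h(p)$.

\noindent{\it (i) SW data compression}: As for Model 1.

\noindent{\it (ii) SK construction}: Fix $\varepsilon'>\varepsilon$ and put $M=\lceil 2^{n[C_S-\varepsilon']}\rceil$. Take the interval rule for $X={\bf X}_1$, $Z={\bf F}$. Terminal 1 obtains $K_1$ by applying it to $({\bf X}_1,{\bf F})$, and terminal 2 obtains $K_2$ by applying it to $(\hat{\bf X},{\bf F})$.

{\bf Theorem 2}: For some $\eta'>0$ and all large $n$,
\begin{gather*}
\Pr\{K_1\ne K_2\}<2^{-n\eta'},\quad I(K_1\wedge{\bf F})=0,\\
H(K_1)=\log M\ge n[C_S-\varepsilon'].
\end{gather*}

\vspace{0.05in}
\noindent{\it {\large Model 3}: The terminals $1,\ldots,d$ are the vertices of a tree, and all seek a SK. Each $X_i$ is a uniform bit. For each edge $e=\{i,j\}$, the rv $V_e=X_i\oplus X_j$ is $B(p_e)$, $0<p_e<\frac12$, and is independent of $X_i$. The rvs form a Markov chain on the tree: given $X_i$, the rv $X_j$ is independent of the rvs on $i$'s side of $e$.}

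Let $i^*$ be an endpoint of an edge attaining $p_{max}=\max_e p_e$. The capacity is $C_S=1-h(p_{max})$.

\noindent{\it (i) SW data compression}: Using a $(p_{max},\varepsilon)$-good code, every terminal announces its syndrome. This reveals $s({\bf V}_e)=s({\bf X}_i)\oplus s({\bf X}_j)$ for each edge $e=\{i,j\}$. Terminal $i$ estimates ${\bf X}_{i^*}$ by
\[
\hat{\bf X}_i={\bf X}_i\oplus\bigoplus_{e}f(s({\bf V}_e)),
\]
where $e$ runs over the path from $i$ to $i^*$.

\noindent{\it (ii) SK construction}: With $M=2^{n-m}$, the key $K_i$ is the column number of $\hat{\bf X}_i$ in a standard array.

{\bf Theorem 3}: For some $\eta'>0$ and all large $n$,
\begin{gather*}
\Pr\{K_1=\cdots=K_d\}>1-2^{-n\eta'},\quad I(K_{i^*}\wedge{\bf F})=0,\\
H(K_{i^*})=\log M>n[C_S-\varepsilon].
\end{gather*}

\vspace{0.05in}
\noindent{\it {\large Model 4}: Terminals 1 and 2 seek a PK hidden from the helper, terminal 3. Here $X_1=X_2\oplus X_3\oplus V$, where the bits $(X_2,X_3)$ have any joint law, and $V\sim B(p)$, $0<p<\frac12$, is independent of them.}

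The capacity is
\[
C_P=I(X_1\wedge X_2|X_3)=H(X_1|X_3)-h(p).
\]
Theorem 4 of \cite{YeNar10} takes $X_3\sim B(\frac12)$ and $X_2\oplus X_3\sim B(q)$ independent, so that $C_P=h(p+q-2pq)-h(p)$. The general law is allowed in a remark there.

\noindent{\it (i) SW data compression}: Using a $(p,\varepsilon)$-good code, terminals 3 and 1 announce ${\bf F}=({\bf X}_3,s({\bf X}_1))$. Terminal 2 forms $\hat{\bf X}$ as in Model 1, with ${\bf X}_2\oplus{\bf X}_3$ in place of ${\bf X}_2$.

\noindent{\it (ii) PK construction}: As for Model 2, with this ${\bf F}$ and with $M=\lceil 2^{n[C_P-\varepsilon']}\rceil$, $\varepsilon'>\varepsilon$.

{\bf Theorem 4}: For some $\eta'>0$ and all large $n$,
\begin{gather*}
\Pr\{K_1\ne K_2\}<2^{-n\eta'},\quad I(K_1\wedge{\bf X}_3,{\bf F})=0,\\
H(K_1)=\log M\ge n[C_P-\varepsilon'].
\end{gather*}

{\it Remark}: In Theorems 2 and 4 the rate equals capacity minus $\varepsilon'$ whenever $M$ needs no rounding, as is tacitly assumed in \cite{YeNar10}.

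\vspace{0.1in}
The keys for Models 1 and 3 are those of \cite{YeNar10}. For Models 2 and 4, that paper uses the following keys instead, with $X_3\equiv0$ in Model 2. Fix $\xi>0$. Call $({\bf x}_1,{\bf x}_3)$ {\em typical} if, for each of ${\bf x}_1$, ${\bf x}_3$ and the pair, $-\frac1n\log$ of its probability is within $\xi$ of the corresponding entropy. Given ${\bf x}_3$, group the ${\bf x}_1$ that are typical with it by coset and by joint type (empirical distribution) with ${\bf x}_3$. From each group, remove ordered {\em regular subsets} of size $M$ until fewer than $M$ sequences remain. Terminals 1 and 2 output the positions of ${\bf X}_1$ and $\hat{\bf X}$ in their regular subsets. A terminal whose sequence is in no regular subset outputs a fresh uniform rv.

{\bf Proposition 2}: For all $\xi>0$ and $\varepsilon'>\varepsilon$, Theorems 2 and 4 also hold for these keys.

This includes the ranges $\varepsilon'>\xi+\varepsilon$ and $\varepsilon'>2\xi+\varepsilon$ treated in \cite{YeNar10}. The proofs of Theorems 1--4 do not use Proposition 2.

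\section{Proofs of Theorems 1--4}

{\bf Lemma 2}: The output $K$ of the interval rule on input $(X,Z)$ is uniform on $\{1,\ldots,M\}$ and independent of $Z$. For each $z$, at most $M-1$ values of $x$ are split.

\noindent{\bf Proof}: Given $Z=z$, the density of $W$ on $J(x,z)$ is
\[
\frac{P_{X|Z}(x|z)}{M P_{X|Z}(x|z)}=\frac1M.
\]
So $W$ is uniform on $(0,M]$ for every $z$, which proves the first claim. The second holds because each of $1,\ldots,M-1$ lies in only one interval. \eop

\vspace{0.1in}
\noindent{\bf Proof of Theorems 2 and 4}: Model 2 is Model 4 with $X_3\equiv0$, so we treat Model 4. Since ${\bf F}$ contains ${\bf X}_3$, Lemma 2 gives secrecy and uniformity, and the choice of $M$ gives the rate.

By linearity, $\hat{\bf X}={\bf X}_1\oplus{\bf V}\oplus f(s({\bf V}))$. Thus $\hat{\bf X}$ lies in the coset of ${\bf X}_1$, and differs from ${\bf X}_1$ with probability $\err(p)$. Every member of that coset has positive probability given ${\bf F}$, because $0<p<1$, so $K_2$ is well defined.

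Let $D({\bf x}_3)$ be the set of ${\bf x}$ that are split given $({\bf x}_3,s({\bf x}))$. There are $2^m$ cosets, so Lemma 2 and (\ref{good}) give
\begin{equation}
|D({\bf x}_3)|\le 2^m(M-1)<2^{n[H(X_1|X_3)-(\varepsilon'-\varepsilon)]}. \label{count}
\end{equation}
The keys agree if $\hat{\bf X}={\bf X}_1$ and ${\bf X}_1\notin D({\bf X}_3)$. Proposition 1 with $\delta=(\varepsilon'-\varepsilon)/2$ therefore yields
\[
\Pr\{K_1\neq K_2\}<2^{-n\eta}+2^{1-nc}+2^{-n\delta}.
\]
Any positive $\eta'<\min\{\eta,c,\delta\}$ will do. \eop

\vspace{0.1in}
\noindent{\bf Proof of Theorems 1 and 3}: In Model 3, root the tree at $i^*$ and list the vertices with parents before children. Let $e$ join $j$ to its parent. All vertices listed before $j$ are on the parent's side of $e$, so $V_e$ is $B(p_e)$ given their rvs. Hence ${\bf X}_{i^*}$ is independent of the family $({\bf V}_e)_e$.

By (U) and Lemma 2, $K_{i^*}$ is uniform and independent of $s({\bf X}_{i^*})$. Both are functions of ${\bf X}_{i^*}$, so $K_{i^*}$ is independent of the pair $\big(s({\bf X}_{i^*}),({\bf V}_e)_e\big)$. By linearity, this pair determines ${\bf F}$, which proves secrecy. The rate follows from (\ref{good}).

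If $f(s({\bf V}_e))={\bf V}_e$ on all $d-1$ edges, then every $\hat{\bf X}_i$ equals ${\bf X}_{i^*}$. By Lemma 1(b), this fails with probability at most
\[
\sum_e\err(p_e)\le(d-1)\,\err(p_{max})<(d-1)2^{-n\eta},
\]
which proves Theorem 3.

Theorem 1 is the case $d=2$, $i^*=1$, in which terminal 2 need not announce anything. There $\hat{\bf X}$ and ${\bf X}_1$ share a row of the array, so the keys differ exactly when these sequences do. \eop

\vspace{0.1in}
\noindent{\bf Proof of Proposition 2}: Let $G$ be the regular subset containing ${\bf X}_1$, or $\{{\bf X}_1\}$ if there is none, and put $Z=({\bf X}_3,G)$. Sequences of the same joint type with ${\bf x}_3$ are equally likely given ${\bf x}_3$. So given $Z$, the sequence ${\bf X}_1$ is either uniform on $M$ values or constant. By (U) and (C), $K_1$ is the output of the interval rule on $({\bf X}_1,Z)$. Since $Z$ determines ${\bf F}$, Lemma 2 gives secrecy and uniformity.

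The keys agree unless $\hat{\bf X}\ne{\bf X}_1$, or $({\bf X}_1,{\bf X}_3)$ is atypical, or ${\bf X}_1$ is left over in its group. The first two events have exponentially small probability by (\ref{good}) and (\ref{hoef}). For each ${\bf x}_3$, at most $(n+1)^4\,2^m(M-1)$ sequences are left over. By the second inequality in (\ref{count}), Proposition 1 with $\delta=(\varepsilon'-\varepsilon)/4$ bounds the third event for all large $n$. \eop

\section{Discussion}

The extraction step for Models 2 and 4 used the syndrome only through the fact that it takes $2^m$ values. The same argument thus applies to any finite alphabets and any $m$-bit SW message, linear or not. (If an estimate has conditional probability zero, its key may be chosen arbitrarily.)

Private randomness cannot in general be avoided; see \cite{HayTya14} for a one-bit example. In Model 2, suppose that $r=p+q-2pq$ is transcendental and that $K_1$ is a function of ${\bf X}_1$. Then $\Pr\{K_1=1\}=Q(r)$ for a polynomial $Q$ with integer coefficients. Uniformity forces $Q\equiv1/M$, and since $Q(0)$ is an integer, $M=1$.

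The simplification concerns the proof, and we claim no gain in computational cost. The endpoints of the intervals are sums of probabilities over parts of a coset, and may be hard to evaluate. The interval keys also use the exact source law and a biased random choice at split sequences, whereas the keys of Proposition 2 need only a uniform random choice.

\section*{Appendix: Proof of Lemma 1}

(a) This is the usual random parity check argument. Put $\delta=\varepsilon/3$ and $\ell=\lfloor n[h(p)+2\delta]\rfloor$. Let $T$ be the set of values of ${\bf V}$ with probability at least $2^{-n[h(p)+\delta]}$, so that $|T|\le2^{n[h(p)+\delta]}$. Choose an $\ell\times n$ parity check matrix uniformly at random. Two given distinct sequences then share a coset with probability $2^{-\ell}$.

If ${\bf v}\in T$ is not the leader of its coset, the leader is another member of $T$. By (\ref{hoef}), the average of $\err(p)$ over the matrices is therefore at most
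\[
\Pr\{{\bf V}\notin T\}+|T|2^{-\ell}\le2^{1-nc}+2^{1-n\delta}.
\]
Fix a matrix that meets this bound and delete redundant rows. The cosets do not change, and $m\le\ell$, so (\ref{good}) holds for all large $n$ with any positive $\eta<\min\{c,\delta\}$.

(b) We use channel degradation. It is noted in \cite[Appendix B]{YeNar10}, where the inequality is instead derived from a lemma of Margulis on monotone sets. Let ${\bf V}'$ and ${\bf N}$ be independent, and i.i.d. $B(p')$ and $B\big(\frac{p-p'}{1-2p'}\big)$ respectively. Then ${\bf V}'\oplus{\bf N}$ is i.i.d. $B(p)$. Hence
\[
f\big(s({\bf V}')\oplus s({\bf N})\big)\oplus{\bf N}
\]
is a randomized guess of ${\bf V}'$ from $s({\bf V}')$ that fails with probability $\err(p)$. The best such guess is $f(s({\bf V}'))$, which fails with probability $\err(p')$. \eop

\end{document}
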